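# A short proof that a sphere of bounded curvature can enclose less volume than the unit ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolan and Qiu answered a question of Burago and Petrunin by constructing a smooth sphere in $\mathbb R^3$ whose normal curvatures lie in $[-1,1]$ and which encloses less volume than the unit ball. We give a short, complete proof that needs neither figures nor a computer. Our surface consists of two nested spheres joined by one tube. A single formula, applied to two plane figures, produces its main parts.

## 1. Introduction

**Theorem** (Bolan [1], Qiu [2]). *There is a smoothly embedded sphere in $\mathbb R^3$ whose normal curvatures are at most $1$ in absolute value and which encloses volume less than $\frac43\pi$. The volume can be taken arbitrarily close to*
$$V=16-4\sqrt3+(10\sqrt3-14)\pi-\left(\tfrac{10}3-\sqrt3\right)\pi^2\approx3.70 .$$

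**Previous work.** The planar analogue is impossible, by a theorem of Pestov and Ionin [4]. Lagunov and Fet showed that in space such a sphere need not enclose a unit ball; see [5] and the history in [2]. Petrunin modified Lagunov's "fishbowl" to get a surface of genus two enclosing volume about $3.30$, and Matveev lowered this to about $1.44$. Petrunin and Qiu proposed plugging its two handles with "corks"; see [1, §1.1] and [3]. Bolan and Qiu carried this out in 2025.

I know of two proofs of the theorem. Both build a degenerate body with sheets of zero thickness, and then thicken it.

- Qiu [2] specifies the body and checks its topology by figures, and states the volumes of its parts without derivation.
- Bolan [1] computes the volume and lists the thickened surface as 110 patches with 208 edges and 100 vertices. A SageMath script checks the $C^1$ matching and the Euler characteristic.

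**What is new.** The contribution is the proof. The constant $V$ and the part of the limiting shape that carries the volume are those of [1, 2]. The simplifications are as follows.

1. The surface is a connected sum of two spheres by construction. No surgery on a genus-two surface or Euler characteristic count is needed.
2. The surface is embedded from the start, so there is no thickening step. The tube avoids the two spheres because of one evident inequality, (2) below.
3. The main parts are level sets of $C^1$ functions, so the implicit function theorem replaces the matching of their patches.
4. The lower half of the cork, which [1] handles by subtracting four solids from a polytope, is handled by integrating one quadratic polynomial.

The waist in §4 is Matveev's idea. The two uses of Pappus's theorem in §5 go back to Petrunin's computations, as reported in [1]. Bolan remarks that each side of his cork lies at distance $1$ from a half-disc, which is a precursor of formula (1).

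## 2. Good surfaces

Fix $0<\varepsilon<\frac12$. Call an embedded surface *good* if it is $C^1$ and consists of finitely many closed patches of smooth surfaces, with principal curvatures at most $1/(1-\varepsilon)$ in absolute value. We construct a good sphere whose enclosed volume tends to $V$ as $\varepsilon\to0$. We then smooth and rescale it.

Planes are good, and so are cylinders and spheres of radius $1\pm\varepsilon$. Every other patch will be obtained by rotating a circular arc of radius $t=1\pm\varepsilon$ whose centre is at distance $R>0$ from the axis. At a point at distance $R+t\cos\varphi$ from the axis, the principal curvatures are
$$\frac1t\qquad\text{and}\qquad\frac{\cos\varphi}{R+t\cos\varphi}.$$
Since $2-t\ge1-\varepsilon$, we get the following test.

> $(*)$ Such a patch is good if $R=2$, or if the arc faces away from the axis, meaning that $\cos\varphi\ge0$ on it.

## 3. A bump and a handle from one formula

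Let $D\subset\mathbb R^2$ be the union of the open discs of radius $2$ centred at $(0,0)$ and $(4,0)$. Add a bar to get the dumbbell
$$\Omega=D\cup\big((0,4)\times(-1,1)\big).$$
Its four corners are $(\sqrt3,\pm1)$ and $(4-\sqrt3,\pm1)$.

For $X=D$ or $\Omega$, let $\delta_X$ be the distance to $\mathbb R^2\setminus X$. On $D$ we have $\delta_D=2-r$, where $r$ is the distance to the centre of the disc. The dumbbell splits into:

- two $300^\circ$ sectors of the discs, where $\delta_\Omega=2-r$;
- two equilateral triangles of side $2$, each spanned by a centre and two corners, where $\delta_\Omega$ is the distance to the nearest corner;
- the rectangle spanned by the four corners, where $\delta_\Omega=1-|y|$.

In particular, $\{\delta_\Omega=s\}$ is a simple closed curve for $0<s<1$.

Define
$$
F_X(x,y,z)=
\begin{cases}
\sqrt{\delta_X(x,y)^2+(1-z)^2}, & z\le1,\\[3pt]
\delta_X\big(2+\sqrt{(x-2)^2+(z-1)^2},\ y\big), & z\ge1.
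\end{cases}\tag{1}
$$
The two expressions agree at $z=1$, because $X$ is symmetric about the line $x=2$. The second one turns the plane figure through $180^\circ$ about the axis $\ell=\{x=2,\ z=1\}$. Since $D\subset\Omega$,
$$F_\Omega\ \ge\ F_D\ \ge\ 1-z.\tag{2}$$

**Lemma.** *The level set $\{F_X=t\}$ is good for $(X,t)=(\Omega,1-\varepsilon)$ and for $(X,t)=(D,1+\varepsilon)$.*

*Proof.* The nearest point of $\mathbb R^2\setminus X$ is unique on $\{\delta_\Omega<1\}$ and on $\{\delta_D<2\}$, respectively. So $\delta_X^2$ is $C^1$ on these sets.

It follows that $F_X$ is $C^1$ near the level set. Indeed, both expressions in (1) have zero $z$-derivative at $z=1$. The axis $\ell$ causes no trouble: the second level set misses it, and the first meets it only at $(2,\pm\varepsilon,1)$, near which $\delta_\Omega$ does not depend on $x$.

On the level set, $\partial_zF_X\ne0$ for $z<1$, and $|\nabla F_X|=1$ for $z\ge1$. Hence the level set is an embedded $C^1$ surface.

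Below $z=1$ it is flat outside $X$. Over the discs or sectors it lies on tori $(2-r)^2+(1-z)^2=t^2$, which have $R=2$. Over the triangles and the rectangle of $\Omega$ it lies on spheres and cylinders of radius $t$.

Above $z=1$ it is swept out by turning the curve $\{\delta_X=t,\ x\ge2\}$ about $\ell$. This curve contains a circle or arc of radius $2-t$ about $(4,0)$, for which $R=2$. For $X=\Omega$ it also contains two arcs of radius $t$ about the corners, which face away from $\ell$, and two segments perpendicular to $\ell$. By $(*)$, all patches are good. ∎

Define the *bump* $B$ and the *handle* $H$ by
$$B=\{F_\Omega>1-\varepsilon,\ z>\varepsilon\},\qquad H=\{F_D>1+\varepsilon,\ z>-\varepsilon\}.$$
Their closures lie in the cube $K=(-7,7)^3$.

The surface $\{F_\Omega=1-\varepsilon\}$ is the plane $z=\varepsilon$ with the topological disc $\Omega\times\{\varepsilon\}$ replaced by the upper boundary of $B$. This upper boundary is again a disc. Its part below $z=1$ is a graph over the annulus between $\partial\Omega$ and $\{\delta_\Omega=1-\varepsilon\}$. Its part above $z=1$ is the half-turn of an arc with both ends on $\ell$, which is a disc.

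The handle is half of a solid torus standing on two *feet*
$$r<2-\sqrt{(1+\varepsilon)^2-(1-z)^2},\qquad-\varepsilon<z\le1.\tag{3}$$
Here $r$ is the distance to the vertical line through $(0,0)$ for the *central* foot, and through $(4,0)$ for the *outer* foot.

## 4. Two spheres and a tube

Write $-Y$ for the image of a set $Y$ under $p\mapsto-p$.

**The two spheres.** Consider the surfaces at distances $1+\varepsilon$ and $1-\varepsilon$ from the box $[-7,7]^2\times[-7,-1]$. They are nested, convex and good, and they meet $K$ in the planes $z=\varepsilon$ and $z=-\varepsilon$.

Add the bump $B$ to the outer body, and cut the dent $-B$ out of the inner body. Each operation replaces a disc by a disc, on the side away from the other surface. By the Lemma we obtain two nested good spheres, $S^{\rm out}$ and $S^{\rm in}$. The open region $W$ between them satisfies
$$W\cap K=\{p\in K:\ F_\Omega(p)>1-\varepsilon,\ F_\Omega(-p)>1-\varepsilon\},\tag{4}$$
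$$\operatorname{vol}W=2\operatorname{vol}B+O(\varepsilon).\tag{5}$$

**The tube.** The central feet of $H$ and $-H$ meet around the $z$-axis, and we round off their junction. In the $(r,z)$-plane, their profiles lie on the circles of radius $1+\varepsilon$ about $(2,1)$ and $(2,-1)$. These two points and $(2-\sqrt3,0)$ form an equilateral triangle of side $2$. So the circle of radius $1-\varepsilon$ about $(2-\sqrt3,0)$ touches both circles externally, at the heights $\pm\frac{1-\varepsilon}2$.

Between these heights, replace the central feet by the *waist*
$$r<2-\sqrt3+\sqrt{(1-\varepsilon)^2-z^2}.$$
Since the tangencies are external, this only trims a ring $N$ from $H\cup(-H)$. Let $T$ be the closure of what remains. As $H$ and $-H$ overlap only where $|z|<\varepsilon$,
$$\operatorname{vol}T=2\operatorname{vol}H-\operatorname{vol}N+O(\varepsilon).\tag{6}$$

In the slab $|z|\le1$, the set $T$ consists of three disjoint solids of revolution: their axes are $4$ apart, the outer two have $r\le2$, and the middle one has $r<2$. Two half-tori outside the slab join them in a row. Thus $T$ is an embedded solid cylinder. Its lateral surface is good, by the Lemma, the tangencies and $(*)$. Its ends are the horizontal discs of radius $2$ centred at $\pm(4,0,-\varepsilon)$.

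**The tube runs between the spheres.** Let $p=(x,y,z)$ be a point of $T$ not on an end. After replacing $p$ by $-p$ if necessary, we have $F_D(p)\ge1+\varepsilon$ and $z>-\varepsilon$. By (2),
$$F_\Omega(p)\ge F_D(p)>1-\varepsilon,\qquad F_\Omega(-p)\ge1+z>1-\varepsilon .$$
So $p\in W$ by (4).

The end centred at $(4,0,-\varepsilon)$ lies in the flat top of $S^{\rm in}$, because $-\Omega\subset\{x<2\}$. By symmetry, the other end lies in the flat top of $S^{\rm out}$.

**The sphere.** Remove these two discs from $S^{\rm in}$ and $S^{\rm out}$, and insert the lateral surface of $T$. The result $S_\varepsilon$ consists of two disjoint discs joined by an annulus that meets them only along its boundary. It is therefore an embedded sphere, and it encloses $W\setminus T$.

By (3), near each end the inserted surface is a graph over part of the removed disc, with horizontal tangent planes along the boundary circle. So the two joins are $C^1$, and $S_\varepsilon$ is good.

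## 5. The volume

Let $B_0,H_0,N_0$ be the sets defined as above with $\varepsilon=0$. Then $H_0\subset B_0$ by (2). By (5), (6) and bounded convergence,
$$\lim_{\varepsilon\to0}\operatorname{vol}(W\setminus T)=\operatorname{vol}N_0+2\operatorname{vol}(B_0\setminus H_0).\tag{7}$$

The gap between three mutually tangent unit discs has area $\tau=\sqrt3-\frac\pi2$. By symmetry, its centroid is the centroid of their three centres.

**The ring.** The set $N_0$ is swept out by a full turn of such a gap. The three centres are at distances $2,\ 2,\ 2-\sqrt3$ from the $z$-axis. By Pappus's theorem,
$$\operatorname{vol}N_0=2\pi\left(2-\tfrac1{\sqrt3}\right)\tau .$$

**The part of $B_0\setminus H_0$ above $z=1$.** This is swept out by a half-turn of $\{\delta_D\le1<\delta_\Omega,\ x\ge2\}$. That set is the gap with centres $(4,0)$ and $(4-\sqrt3,\pm1)$, which are at distances $2,\ 2-\sqrt3,\ 2-\sqrt3$ from the axis. So the volume is
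$$a=\pi\left(2-\tfrac2{\sqrt3}\right)\tau .$$

**The part of $B_0\setminus H_0$ below $z=1$.** Its section at height $z\in(0,1)$ is $\{\delta_D\le s<\delta_\Omega\}$, where $s=\sqrt{1-(1-z)^2}$. This section consists of a $(4-2\sqrt3)\times(2-2s)$ rectangle and the two triangles of §3, each with $60^\circ$ sectors of radii $2-s,\ s,\ s$ removed at its vertices. Its area is
$$(4-2\sqrt3)(2-2s)+2\sqrt3-\tfrac\pi3\big((2-s)^2+2s^2\big)=\alpha+\beta s-\pi s^2,$$
where
$$\alpha=8-2\sqrt3-\tfrac{4\pi}3<0.35,\qquad\beta=\tfrac{4\pi}3+4\sqrt3-8<\pi .$$
Since $\int_0^1s\,dz=\frac\pi4$ and $\int_0^1s^2\,dz=\frac23$, the volume is
$$b=\alpha+\tfrac\pi4\beta-\tfrac{2\pi}3<0.35+\pi\left(\tfrac\pi4-\tfrac23\right)<\tfrac34 .$$

**The total.** The limit (7) is $\operatorname{vol}N_0+2a+2b=2\pi(4-\sqrt3)\tau+2b$, which expands to $V$. As $2\pi(4-\sqrt3)<15$ and $\tau<\frac16$,
$$V<\tfrac52+\tfrac32=4<\tfrac43\pi .$$

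## 6. Smoothing

This step is standard (compare [6, Lemma 5.6]), and both earlier proofs also need it. We include the argument for completeness.

Fix $\varepsilon$ and put $k=1/(1-\varepsilon)$. The unit normal of $S_\varepsilon$ is continuous and piecewise smooth, hence Lipschitz. Thus $S_\varepsilon$ is a compact embedded $C^{1,1}$ surface. It therefore has a tubular neighbourhood on which the signed distance $u$ is $C^{1,1}$, with $|\nabla u|=1$. Almost everywhere, the Hessian of $u$ has eigenvalues $0$ and $\kappa_i/(1+\kappa_iu)$, where $\kappa_1,\kappa_2\in[-k,k]$ are the principal curvatures at the nearest point.

Let $u_\eta$ be the convolution of $u$ with a smooth probability density supported in the ball of radius $\eta$. As $\eta\to0$, we have $u_\eta\to u$ in $C^1$ on a smaller tubular neighbourhood. There the zero set of $u_\eta$ lies in $\{|u|\le\eta\}$, where
$$\|\nabla^2u_\eta\|\le\frac{k}{1-2k\eta}.$$

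For small $\eta$, the function $u_\eta$ is strictly increasing and changes sign along each normal segment. Its zero set is therefore a smoothly embedded sphere. The normal curvatures of this sphere are at most $\|\nabla^2u_\eta\|/|\nabla u_\eta|\le k+o(1)$ in absolute value, and its enclosed volume tends to that of $S_\varepsilon$.

Choose $\eta$ so that the curvatures are at most $k+\varepsilon$ in absolute value and the volume changes by at most $\varepsilon$. Then dilate by the factor $k+\varepsilon$. The result is a smoothly embedded sphere with normal curvatures in $[-1,1]$. As $\varepsilon\to0$ the dilation factor tends to $1$, so the enclosed volume tends to $V<\frac43\pi$. This proves the Theorem. ∎
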